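\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The simplicial partition of the ball is not optimal in $\R^n$ for $n\ge 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $b_n$ be the infimum of those $D$ for which the unit ball of $\R^n$ is a union of $n+1$ sets of diameter at most $D$. Let $s_n$ be the diameter of the pieces obtained by cutting the ball along the cones over the facets of an inscribed regular simplex. We prove that
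\[
b_n<s_n\qquad\text{for every } n\ge 5.
\]
This disproves the conjectured optimality of the simplicial partition, a problem that goes back to Hadwiger (1954). The conjecture fails asymptotically as well: $b_n=2-(\kappa+o(1))/n$ for a constant $1<\kappa\le \pi e/2$, whereas $s_n=2-(1+o(1))/n$. In particular, the logarithm in the lower bound of Larman and Tamvakis can be removed. The proof encodes a partition by a finite graph in equilibrium on the sphere, and then deforms this graph along a cycle of length six.
\end{abstract}

\section{Introduction}\label{sec:intro}

We write $\ip{x}{y}$ for the scalar product on $\R^n$ and $|x|$ for the Euclidean norm, and we set $\|x\|_\infty=\max_i|x_i|$. The closed unit ball is $B^n$ and its boundary is $S^{n-1}$. Throughout, $n\ge2$.

By the theorem of Lusternik, Schnirelmann and Borsuk~\cite{Bor33}, $B^n$ is not a union of $n$ sets of diameter less than $2$. With $n+1$ sets this becomes possible, and we denote by $b_n$ the infimum of those $D$ for which $B^n$ is a union of $n+1$ sets of diameter at most $D$. The \emph{simplicial partition} consists of the intersections of $B^n$ with the cones over the facets of a regular simplex centered at the origin. Its pieces have diameter (see~\cite{San46}, or Lemma~\ref{lem:pairs} below)
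\begin{equation}\label{eq:sn}
s_n=\sqrt{2+2c_n},\qquad\text{where}\quad c_n=\sqrt{\frac{pq}{(p+1)(q+1)}},\quad p=\Big\lfloor \frac n2\Big\rfloor,\quad q=\Big\lceil \frac n2\Big\rceil .
\end{equation}
Our main result is that this partition can be improved.

\begin{theorem}[Geometric statement]\label{thm:main}
For every $n\ge5$ we have $b_n<s_n$.
\end{theorem}

The problem of determining $b_n$ goes back to Hadwiger~\cite{Had54}, who proved that
\[
b_n^2\ge 2+2\sqrt{\frac{n-1}{2n}}.
\]
This gives $b_n=s_n$ for $n=2$ and $n=3$. The conjecture that the simplicial partition is optimal in all dimensions is part of the circle of questions around Borsuk's problem; see the surveys~\cite{Gru63,Kal15}. For large $n$, Larman and Tamvakis~\cite{LT84} showed by a volume argument that $b_n\ge 2-O((\log n)/n)$, while $s_n=2-(1+o(1))/n$. To our knowledge these were the best available bounds. Theorem~\ref{thm:main} decides the conjecture in every remaining dimension except $n=4$, which we leave open. The next theorem improves both asymptotic bounds.

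\begin{theorem}[Asymptotic statement]\label{thm:asymptotic}
The limit $\kappa=\lim_{n\to\infty}n(2-b_n)$ exists and satisfies
\[
1<\kappa\le\frac{\pi e}{2}.
\]
Moreover, $b_n^2\ge 4-2\pi e/n$ for every $n$.
\end{theorem}

The constant $\kappa$ has an analytic description in which no partitions appear. Let $\gamma_k$ be the supremum of those $a\ge 0$ for which there is an odd map $f=(f_1,\ldots,f_k):\R^k\to\R^k$ such that
\begin{equation}\label{eq:gamma}
\text{each $f_i$ is $1$-Lipschitz}\qquad\text{and}\qquad \|f(x)\|_\infty\ge a|x|\quad\text{for all }x\in\R^k.
\end{equation}

\begin{theorem}[Analytic statement]\label{thm:analytic}
We have $\kappa=\sup_{k\ge1}k\gamma_k^2$, and $\gamma_4>\frac12$.
\end{theorem}

The identity map satisfies~\eqref{eq:gamma} with $a=1/\sqrt k$, and no linear map does better. Indeed, if $f$ is linear and invertible with rows of norm at most $1$, then the average of $|f^{-1}\omega|^2$ over $\omega\in\{-1,1\}^k$ is $\|f^{-1}\|_{\mathrm{HS}}^2\ge k^2/\|f\|_{\mathrm{HS}}^2\ge k$. Thus the inequality $\gamma_4>\frac12$ is a nonlinear phenomenon. Our partitions are curved as well. They come from a perturbation argument, and we do not estimate the size of the gain.

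The regular simplex was recently shown to solve several neighboring problems in all dimensions. Mulgund~\cite{Mul26} proved this for expected Gaussian maxima, and Jin, Li, Tan and Wang~\cite{JLTW26} proved it for the area covered by $n+1$ equal caps. A problem that it does not solve is the Propeller problem, which was settled in $\R^3$ by Heilman, Jagannath and Naor~\cite{HJN13} and in all dimensions in~\cite{Ope26} (see also~\cite{Hei26}).

Our argument has a parallel in~\cite{HJN13}. There, an extremal partition into cones is replaced by a finite graph drawn on the sphere. The graph is in equilibrium at each vertex, so that it is a discrete harmonic map, and the objective becomes a sum of squared edge lengths. We attach such a graph to the diameter problem, but we use it in the opposite direction: the second variation of its energy produces a better partition. The passage from an infinitesimal flex to a deformation is a version of the second order stress test for tensegrities~\cite{Con82,CW96}. The upper bound on $\kappa$ adapts the proof of Besicovitch's cube inequality~\cite{Bes52}.

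Section~\ref{sec:overview} introduces the graph and outlines the argument. Section~\ref{sec:deform} proves two general deformation estimates. In Section~\ref{sec:compute} they are applied to the simplex, which proves Theorem~\ref{thm:main}, and to the four dimensional cube. Theorems~\ref{thm:asymptotic} and~\ref{thm:analytic} are proved in Section~\ref{sec:asymptotic}. Section~\ref{sec:harmonic} explains where the deformation comes from.

\section{An overview of the proof of Theorem~\ref{thm:main}}\label{sec:overview}

It suffices to cover the sphere. If $A\subseteq S^{n-1}$ has diameter $D$, then by convexity of the norm the set $\{ru:\ 0\le r\le 1,\ u\in A\}$ has diameter $\max\{D,1\}$. Every cover of $S^{n-1}$ by $n+1$ sets has a member of diameter at least $\sqrt2$, because two of the $2n$ signed coordinate vectors lie in the same set. So $b_n$ does not change if $B^n$ is replaced by $S^{n-1}$. We may also take the sets to be closed.

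Let $S$ be the unit sphere of a Euclidean space $H$, and let $\A=(A_i)$ be a finite cover of $S$ by closed sets. Put
\begin{equation}\label{eq:c}
c=c(\A)=\max_i\ \max_{u,u'\in A_i}\big(-\ip{u}{u'}\big).
\end{equation}
The largest diameter of a member of $\A$ is $\sqrt{2+2c}$, so our task is to decrease $c$. Call an ordered triple $(i,x,x')$ \emph{diametral} if $x,x'\in A_i$ and $\ip{x}{x'}=-c$. In that case we write $x\sim x'$. This defines the \emph{diameter graph} of $\A$. We denote its vertex set by $X\subseteq S$, its edge set by $E$, and the degree of $x$ by $d_x$.

\begin{definition}\label{def:nondeg}
The cover $\A$ is \emph{nondegenerate} if $0<c<1$, there are finitely many diametral triples, and there exist $m>0$ and subspaces $T_x\subseteq x^\perp$, $x\in X$, such that every diametral triple $(i,x,x')$ satisfies
\begin{gather}
T_x\perp x'\qquad\text{and}\qquad T_x\perp T_{x'},\label{eq:orth}\\
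\ip{\nu_x(u)}{x'}\ge m|\nu_x(u)|\qquad\text{for all }u\in A_i.\label{eq:strict}
\end{gather}
Here $\nu_x$ is the orthogonal projection onto $(\R x\oplus T_x)^\perp$. A nondegenerate cover is \emph{balanced} if its diameter graph is connected and, for every $x\in X$, the neighbors of $x$ form a basis of $T_x^\perp$ and
\begin{equation}\label{eq:equilibrium}
\sum_{x'\sim x}x'=-c\,d_x\,x .
\end{equation}
\end{definition}

In our examples $T_x$ is the tangent space to the face of the partition that passes through $x$. Equation~\eqref{eq:equilibrium} is the equilibrium condition. It says that $X$ is a critical point of the energy $\sum_{\{x,x'\}\in E}|z_x+z_{x'}|^2$, defined on configurations $(z_x)_{x\in X}$ of unit vectors. Since the energy is stationary, no motion of the vertices shortens all the diameters to first order. We therefore work at second order.

\begin{definition}\label{def:flex}
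A \emph{flex} of a balanced cover is a family of vectors $w_x\in x^\perp$, $x\in X$, such that
\begin{gather}
\ip{w_x}{x'}+\ip{x}{w_{x'}}=0\qquad\text{whenever }x\sim x',\label{eq:flex1}\\
c\,d_x\,w_x+\sum_{x'\sim x}w_{x'}\ \perp\ T_x\qquad\text{for every }x\in X.\label{eq:flex2}
\end{gather}
Its \emph{second variation} is
\begin{equation}\label{eq:Q}
Q(w)=\sum_{\{x,x'\}\in E}\Big(\ip{w_x}{w_{x'}}+\frac c2|w_x|^2+\frac c2|w_{x'}|^2\Big).
\end{equation}
\end{definition}

Condition~\eqref{eq:flex1} keeps the diameters fixed to first order. Condition~\eqref{eq:flex2} allows the face through $x$ to be tilted so that it stays orthogonal to all the diameters ending at $x$. Without it, a longer chord could appear when an endpoint slides along the face.

The proof now has three steps. Lemma~\ref{lem:local} shows that if the sphere is moved by a separate small rotation near each vertex, then the new value of $c$ is controlled by the moved graph. Proposition~\ref{prop:test} deduces that a balanced cover can be improved whenever it has a flex with $Q(w)>0$. Finally, we show that the simplicial partition is balanced, and we construct a flex from one hexagon of its diameter graph. For $n\ge5$ this flex satisfies
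\begin{equation}\label{eq:Qvalue}
Q(w)=3c_n(n+1)\,\frac{(p-1)(q-1)(p+q)}{p^2q^2}>0 .
\end{equation}

\section{Proofs of the deformation estimates}\label{sec:deform}

We write $P_T$ for the orthogonal projection onto a subspace $T$, and $\|\cdot\|$ for the operator norm.

\begin{lemma}[Moving the vertices]\label{lem:local}
Let $\A$ be nondegenerate. There is $\eta>0$ with the following property. For $x\in X$ let $R_x$ be an orthogonal map of $H$ with $\|R_x-I\|\le\eta$, and put
\[
z_x=R_xx,\qquad \Delta=\max_{x\sim x'}\big|P_{R_xT_x}z_{x'}\big|,
\]
the maximum being over ordered pairs. Then there is a continuous surjection $\Phi:S\to S$ such that for every $i$ and all $u,u'\in A_i$,
\begin{equation}\label{eq:local}
\ip{\Phi(u)}{\Phi(u')}\ge\min\Big\{-c+\eta,\ \min_{x\sim x'}\ip{z_x}{z_{x'}}-\frac{4\Delta^2}{c}\Big\}.
\end{equation}
If $X=-X$ and $R_{-x}=R_x$ for all $x\in X$, then $\Phi$ is odd.
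\end{lemma}

\begin{proof}
Fix $0<r\le\min\{1/2,m/4\}$ so small that the balls of radius $2r$ about the points of $X$ are disjoint. Call a triple $(i,u,u')$ with $u,u'\in A_i$ \emph{near} if $|u-x|<r$ and $|u'-x'|<r$ for some diametral triple $(i,x,x')$. By compactness there is $\theta>0$ such that $\ip{u}{u'}\ge-c+\theta$ for every triple that is not near. Set $\eta=\min\{\theta/5,c/8,m/4\}$.

Let $\varphi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,r]$ and to $0$ on $[2r,\infty)$. Define
\[
\Psi(u)=u+\sum_{x\in X}\varphi(|u-x|)(R_xu-u),\qquad \Phi(u)=\frac{\Psi(u)}{|\Psi(u)|}.
\]
At most one term of the sum is nonzero. Hence $|\Psi(u)-u|\le\eta$ and $|\Phi(u)-u|\le2\eta<1$. So $\Phi$ is homotopic to the identity, and therefore it is surjective. It coincides with $R_x$ within distance $r$ of $x$, and it is odd under the stated symmetry. For a triple that is not near,
\[
\ip{\Phi(u)}{\Phi(u')}\ge-c+\theta-4\eta\ge-c+\eta.
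\]

Now let $(i,u,u')$ be near, with corresponding diametral triple $(i,x,x')$. Abbreviate $R=R_x$, $R'=R_{x'}$, $z=z_x$, $z'=z_{x'}$. Decompose
\[
u=\lambda x+\tau+\nu,\qquad u'=\lambda'x'+\tau'+\nu',
\]
where $\tau\in T_x$, $\tau'\in T_{x'}$, $\nu=\nu_x(u)$ and $\nu'=\nu_{x'}(u')$. Then $\lambda,\lambda'\in[\frac12,1]$ and $|\tau+\nu|,|\tau'+\nu'|\le r$. We have
\begin{equation}\label{eq:expand}
\ip{Ru}{R'u'}=\lambda\lambda'\ip{z}{z'}+\lambda'\ip{R(\tau+\nu)}{z'}+\lambda\ip{z}{R'(\tau'+\nu')}+\ip{R(\tau+\nu)}{R'(\tau'+\nu')}.
\end{equation}
We estimate the four terms, using $\|R^{*}R'-I\|\le2\eta$.

Since $-\ip{z}{z'}\ge c-2\eta\ge c/2$ and $1-\lambda\lambda'\ge 1-(\lambda^2+\lambda'^2)/2\ge(|\tau|^2+|\tau'|^2)/2$, the first term is at least
\[
\ip{z}{z'}+\frac c4\big(|\tau|^2+|\tau'|^2\big).
\]
By~\eqref{eq:strict}, $\ip{R\nu}{z'}\ge(m-2\eta)|\nu|\ge m|\nu|/2$. So the second term is at least $\frac m4|\nu|-\Delta|\tau|$. In the same way the third is at least $\frac m4|\nu'|-\Delta|\tau'|$. By~\eqref{eq:orth} we have $\tau\perp\tau'$, so the fourth term is at least
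\[
-2\eta|\tau||\tau'|-r|\nu|-r|\nu'|\ge-\frac c8\big(|\tau|^2+|\tau'|^2\big)-\frac m4\big(|\nu|+|\nu'|\big).
\]
Adding these estimates gives
\[
\ip{Ru}{R'u'}\ge\ip{z}{z'}+\Big(\frac c8|\tau|^2-\Delta|\tau|\Big)+\Big(\frac c8|\tau'|^2-\Delta|\tau'|\Big)\ge\ip{z}{z'}-\frac{4\Delta^2}{c}.\qedhere
\]
\end{proof}

\begin{prop}[Second order test]\label{prop:test}
Suppose that a balanced cover $\A$ has a flex $w$ with $Q(w)>0$. Then $S$ has a closed cover $\A'$ with the same number of sets and with $c(\A')<c(\A)$.
\end{prop}

\begin{proof}
\emph{Step 1: distributing the gain among the edges.} Consider the linear map
\[
\bigoplus_{x\in X}x^\perp\to\R^E,\qquad (v_x)_{x\in X}\mapsto\big(\ip{v_x}{x'}+\ip{x}{v_{x'}}\big)_{\{x,x'\}\in E}.
\]
A vector $(\mu_e)_{e\in E}$ is orthogonal to its range if and only if $\sum_{x'\sim x}\mu_{\{x,x'\}}x'\in\R x$ for every $x$. The neighbors of $x$ are linearly independent and satisfy~\eqref{eq:equilibrium}, so this holds exactly when $\mu$ is constant on the edges at each vertex. As the graph is connected, this means that $\mu$ is constant. Thus the range consists of all vectors whose coordinates sum to zero. Consequently we can choose $v_x\in x^\perp$ such that, for every edge,
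\begin{equation}\label{eq:equalize}
\ip{w_x}{w_{x'}}+\frac c2|w_x|^2+\frac c2|w_{x'}|^2+\ip{v_x}{x'}+\ip{x}{v_{x'}}=\frac{Q(w)}{|E|}.
\end{equation}

\emph{Step 2: choosing the rotations.} Fix $x\in X$ and write $T=T_x$. Since the neighbors of $x$ form a basis of $T^\perp$, there is a linear map $L:H\to T$ that vanishes on $T$ and satisfies $Lx'=P_Tw_{x'}$ for all $x'\sim x$. By~\eqref{eq:equilibrium} and~\eqref{eq:flex2},
\[
Lx=-\frac1{c\,d_x}\sum_{x'\sim x}P_Tw_{x'}=P_Tw_x .
\]
Put $h=\nu_x(w_x)=w_x-P_Tw_x$, and define a skew-symmetric map by
\[
\Omega_xy=Ly-L^*y+\ip{x}{y}h-\ip{h}{y}x\qquad(y\in H).
\]
The adjoint $L^*$ vanishes on $T^\perp$, and $x,h\in T^\perp$. Therefore
\begin{equation}\label{eq:Omega}
\Omega_xx=w_x,\qquad P_T\Omega_xx'=P_Tw_{x'}\quad\text{for all }x'\sim x .
\end{equation}
The vector $v_x-\frac12|w_x|^2x-\frac12\Omega_x^2x$ is orthogonal to $x$, because $\ip{\Omega_x^2x}{x}=-|w_x|^2$. So it equals $\Omega_x'x$ for some skew-symmetric $\Omega'_x$. For small $t>0$ let $R_x=\exp(t\Omega_x+t^2\Omega_x')$. Then
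\begin{equation}\label{eq:zt}
z_x=R_xx=x+tw_x+t^2\Big(v_x-\frac12|w_x|^2x\Big)+O(t^3).
\end{equation}

\emph{Step 3: conclusion.} By~\eqref{eq:zt}, \eqref{eq:flex1} and~\eqref{eq:equalize}, every edge satisfies
\[
\ip{z_x}{z_{x'}}=-c+\frac{Q(w)}{|E|}\,t^2+O(t^3).
\]
If $\tau\in T_x$ is a unit vector and $x'\sim x$, then~\eqref{eq:orth} and~\eqref{eq:Omega} give
\[
\ip{R_x\tau}{z_{x'}}=t\,\ip{\tau}{w_{x'}-\Omega_xx'}+O(t^2)=O(t^2).
\]
Hence $\Delta^2=O(t^4)$ in Lemma~\ref{lem:local}. For small $t>0$ that lemma applies, and the right hand side of~\eqref{eq:local} is strictly larger than $-c$. The compact sets $\Phi(A_i)$ form the required cover.
\end{proof}

\section{Computations for the simplex and the cube}\label{sec:compute}

Let $N=n+1=p+q+1$ and $[N]=\{1,\ldots,N\}$, and let $e_1,\ldots,e_N$ be the standard basis of $\R^N$. We realize $\R^n$ as $H=\{x\in\R^N:\sum_jx_j=0\}$. For a nonempty proper subset $J$ of $[N]$ put
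\[
\xi_J=\mathbf 1_J-\frac{|J|}{N}\mathbf 1_{[N]},\qquad x_J=\frac{\xi_J}{|\xi_J|}.
\]
Then $|\xi_J|^2=|J|(N-|J|)/N$, and $\ip{y}{\xi_J}=\sum_{j\in J}y_j$ for $y\in H$. The vectors $\xi_{\{j\}}$ are the vertices of a regular simplex, and the simplicial partition of the sphere $S$ of $H$ is
\[
\A=(A_i)_{i=1}^N,\qquad A_i=\Big\{x\in S:\ x_i=\min_jx_j\Big\}.
\]
Write $J\sim J'$ if $J\cap J'=\emptyset$ and $\{|J|,|J'|\}=\{p,q\}$. The single element of $[N]\setminus(J\cup J')$ is the \emph{label} of this edge. For such a pair $\ip{\xi_J}{\xi_{J'}}=-pq/N$, so that
\begin{equation}\label{eq:norms}
\ip{x_J}{x_{J'}}=-c_n,\qquad \frac1{|\xi_J||\xi_{J'}|}=\frac{c_nN}{pq}.
\end{equation}

\begin{lemma}[The diameter graph]\label{lem:pairs}
We have $c(\A)=c_n$. The diametral triples are precisely the triples $(i,x_J,x_{J'})$ in which $J\sim J'$ has label $i$. The cover $\A$ is balanced, with
\[
T_{x_J}=T_J=\{y\in H:\ y_j=0\text{ for all }j\notin J\},\qquad d_{x_J}=d_J=N-|J|.
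\]
\end{lemma}

\begin{proof}
Fix $i$, and let $x,x'\in A_i$ minimize the scalar product, with minimum $-c$. By~\eqref{eq:norms}, $c\ge c_n>0$. Both $\mu=-x_i$ and $\mu'=-x_i'$ are positive, so $x'\ne-x$ and $c<1$. The function $y\mapsto\ip{y}{x'}+c|y|$ is nonnegative on the cone over $A_i$ and vanishes at $x$. For $j\neq i$ and small $t>0$, this cone contains $x+t\xi_{\{j\}}$, and it also contains $x-t\xi_{\{j\}}$ if $x_j>x_i$. Differentiating, and then exchanging the roles of $x$ and $x'$, we obtain for all $j\ne i$
\[
\begin{aligned}
x_j'+cx_j&\ge0,\quad\text{with equality if }x_j>-\mu,\\
x_j+cx_j'&\ge0,\quad\text{with equality if }x_j'>-\mu'.
\end{aligned}
\]
The case $(x_j,x_j')=(-\mu,-\mu')$ is therefore impossible for $j\ne i$. The other three cases give
\[
(x_j,x_j')=(\mu'/c,-\mu'),\qquad (x_j,x_j')=(-\mu,\mu/c),\qquad\text{or}\qquad(x_j,x_j')=(0,0).
\]
Let $J$ and $J'$ be the sets of indices of the first and second kinds, of sizes $r$ and $s$. The coordinates of $x$ and of $x'$ sum to zero, so $r\mu'=c(s+1)\mu$ and $s\mu=c(r+1)\mu'$. Hence $r,s\ge1$ and
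\[
c^2=\frac{rs}{(r+1)(s+1)},\qquad r+s\le n .
\]
This fraction is strictly increasing in $r$ and in $s$, and for fixed $r+s$ it is strictly increasing in $rs$. So $c=c_n$ and $\{r,s\}=\{p,q\}$. There are then no indices of the third kind, and $x=x_J$, $x'=x_{J'}$. This proves the first two assertions.

Let $J\sim J'$ have label $i$. Both $x_J$ and $x_{J'}$ are constant on $J$, and $J\cap J'=\emptyset$. This gives $T_J\perp x_J$ and~\eqref{eq:orth}. For $u\in A_i$, the vector $\nu=\nu_{x_J}(u)$ is obtained by restricting $u$ to $J'\cup\{i\}$ and subtracting the mean of this restriction. Its coordinates on $J'\cup\{i\}$ sum to zero and $\nu_i$ is the smallest of them, so $|\nu|\le \sum_j|\nu_j|\le-2N\nu_i$. Since $\ip{\nu}{x_{J'}}=-\nu_i/|\xi_{J'}|$, condition~\eqref{eq:strict} follows.

The neighbors of $J$ are the sets $I\setminus\{i\}$ with $i\in I=[N]\setminus J$. The space $T_J^\perp$ consists of the vectors in $H$ that are constant on $J$, and it has dimension $|I|$. Suppose that $\sum_{i\in I}a_i\xi_{I\setminus\{i\}}=0$. A coordinate in $J$ shows that $\sum_ia_i=0$, and then the $i$th coordinate shows that $a_i=0$. So the neighbors form a basis of $T_J^\perp$. Their sum is constant on $J$ and on $I$, so it is a multiple of $x_J$, and~\eqref{eq:norms} identifies the multiple as in~\eqref{eq:equilibrium}. Finally, two $p$-element sets that differ in one element have a common neighbor, namely the complement of their union. Every $q$-element set has a $p$-element neighbor. So the graph is connected.
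\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge5$, so that $p\ge2$ and $q\ge3$, and write $c=c_n$. By Proposition~\ref{prop:test} and Lemma~\ref{lem:pairs}, it suffices to find a flex with $Q(w)>0$.

\emph{The hexagon.} Split $[N]\setminus\{1,2,3\}$ into sets $U$ and $U'$ of sizes $p-1$ and $q-1$. Both are nonempty. For $a\in\{1,2,3\}$ let $J_a=U\cup\{a\}$ and $J_a'=U'\cup\{a\}$. We call these six vertices \emph{special}. The edges between special vertices are the six edges $J_a\sim J_b'$ with $a\neq b$. Reading the indices $1,2,3$ modulo $3$, put
\[
g_{J_a}=g_{J_a'}=e_{a+2}-e_{a+1},
\]
and put $g_J=0$ if $J$ is not special. Each $g_J$ lies in $H$ and vanishes on $J$. For every edge $J\sim J'$ with label $i$,
\begin{equation}\label{eq:antisym}
g_J(i)+g_{J'}(i)=0 .
\end{equation}
Indeed, if $g_J(i)\ne0$ then $J$ is special and $i\in\{1,2,3\}$, so the edge is $J_a\sim J_b'$ with $\{a,b,i\}=\{1,2,3\}$. In that case one of the two numbers in~\eqref{eq:antisym} is $1$ and the other is $-1$.

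\emph{The flex.} Define $w_J=h_J+\tau_J$, where
\[
h_J=\frac{g_J}{|\xi_J|},\qquad \tau_J=-\frac1{c\,d_J}\,P_{T_J}\sum_{J'\sim J}h_{J'} .
\]
Then $h_J\perp T_J$ and $w_J\perp x_J$. If $J\sim J'$ has label $i$, then $g_J$ is supported on $J'\cup\{i\}$ and has coordinate sum zero. Also $\tau_J\perp x_{J'}$. Hence
\[
\ip{w_J}{x_{J'}}=-\frac{g_J(i)}{|\xi_J||\xi_{J'}|},
\]
and~\eqref{eq:flex1} follows from~\eqref{eq:antisym}. Condition~\eqref{eq:flex2} holds by the definition of $\tau_J$, because $\tau_{J'}\perp T_J$ for $J'\sim J$. So $w$ is a flex.

\emph{The second variation.} We have $\ip{\tau_J}{\tau_{J'}}=0$ on every edge, and $\sum_{J'\sim J}\ip{\tau_J}{h_{J'}}=-c\,d_J|\tau_J|^2$ at every vertex. Substituting in~\eqref{eq:Q} gives
\begin{equation}\label{eq:Qsplit}
Q(w)=\sum_J\frac{c\,d_J}{2}|h_J|^2+\sum_{\{J,J'\}\in E}\ip{h_J}{h_{J'}}-\sum_J\frac{c\,d_J}{2}|\tau_J|^2 .
\end{equation}
A special vertex $J$ contributes $c\,d_J/|\xi_J|^2=cN/|J|$ to the first sum. The first sum is therefore $3cN(1/p+1/q)$. On an edge, the supports of $g_J$ and $g_{J'}$ can meet only in the label. So by~\eqref{eq:norms} each of the six special edges contributes $-cN/(pq)$ to the second sum, which equals $-6cN/(pq)$.

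In the third sum only vertices with a special neighbor contribute. No vertex is adjacent both to some $J_a$ and to some $J_b'$. Such a vertex would be a proper subset of $\{1,2,3\}$ of size $p=q$, whereas $q\ge3$. Consider then a neighbor $J$ of $J_b'$. It is obtained from $U\cup(\{1,2,3\}\setminus\{b\})$ by deleting one element, and there are two cases.
\begin{itemize}
\item The deleted element is in $\{1,2,3\}$. Then $J=J_a$ for some $a$. The special neighbors of $J$ are the two sets $J'_{b'}$ with $b'\ne a$, and their vectors $g$ add up to $-g_{J_a}$. This vector vanishes on $J$, so $\tau_J=0$.
\item The deleted element is in $U$. There are $3(p-1)$ such vertices $J$ in total. The only special neighbor of $J$ is $J_b'$, and $g_{J_b'}\in T_J$. Since $d_J=q+1$ and $|\xi_{J_b'}|^2=q(p+1)/N$,
\[
\frac{c\,d_J}{2}|\tau_J|^2=\frac{1}{c\,d_J|\xi_{J_b'}|^2}=\frac{N}{c\,q(p+1)(q+1)}=\frac{cN}{pq^2}.
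\]
\end{itemize}
Symmetrically, the neighbors of the sets $J_a$ give $3(q-1)$ terms equal to $cN/(p^2q)$. Thus~\eqref{eq:Qsplit} becomes
\[
Q(w)=\frac{3cN}{pq}\Big(p+q-2-\frac{p-1}{q}-\frac{q-1}{p}\Big)=\frac{3cN}{pq}(p-1)(q-1)\Big(\frac1p+\frac1q\Big)>0,
\]
which is~\eqref{eq:Qvalue}.
\end{proof}

For the cube in $\R^4$ the deformed graph can be written down exactly.

\begin{prop}[A curved cube]\label{prop:cube}
There are $a>\frac12$ and closed sets $B_1,\ldots,B_4\subseteq S^3$ such that $\bigcup_{i=1}^4(B_i\cup(-B_i))=S^3$ and $|u+u'|\ge2a$ whenever $u$ and $u'$ lie in the same $B_i$.
\end{prop}

\begin{proof}
Cover $S^3$ by the eight sets $C_i^{\pm}=\{u\in S^3:\ \pm u_i=\|u\|_\infty\}$. If $u,u'\in C_i^+$ then $u_i,u_i'\ge\frac12$, so
\[
\ip{u}{u'}\ge u_iu_i'-\sqrt{1-u_i^2}\sqrt{1-u_i'^2}\ge-\frac12 .
\]
Equality throughout forces $u_i=u_i'=\frac12$ and $u_j'=-u_j\in\{-\frac12,\frac12\}$ for $j\neq i$. So $c=\frac12$ and $X=\{\omega/2:\ \omega\in\{-1,1\}^4\}$. Two vertices are adjacent when they agree in exactly one coordinate.

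Take $T_x=\{0\}$. Let $x=\omega/2$ and $x'=\omega_ie_i-x$, and let $u$ belong to the set $C_i^\pm$ that contains them. Put $\nu=u-\ip{u}{x}x$. The numbers $\omega_j\nu_j$ sum to zero, and the largest of them is $\omega_i\nu_i=\ip{\nu}{x'}$. This gives~\eqref{eq:strict}, so the cover is nondegenerate.

Choose $\alpha\ne\beta$ close to $\frac12$ with $\alpha^2+\beta^2=\frac12$. For $x=\omega/2$ define the unit vector
\[
z_x=\begin{cases}(\alpha\omega_1,\alpha\omega_2,\beta\omega_3,\beta\omega_4)&\text{if }\omega_1\omega_2\omega_3\omega_4=1,\\
(\beta\omega_1,\beta\omega_2,\alpha\omega_3,\alpha\omega_4)&\text{if }\omega_1\omega_2\omega_3\omega_4=-1.\end{cases}
\]
Adjacent vertices differ in three signs, so they fall under different cases. Hence $\ip{z_x}{z_{x'}}=-2\alpha\beta>-\frac12$ on every edge. Let $R_x$ be the rotation in the plane of $x$ and $z_x$ that sends $x$ to $z_x$. Since $z_{-x}=-z_x$, we have $R_{-x}=R_x$.

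If $\alpha,\beta$ are close enough to $\frac12$, then Lemma~\ref{lem:local} applies with $\Delta=0$ and gives an odd surjection $\Phi$. Put $B_i=\Phi(C_i^+)$, so that $-B_i=\Phi(C_i^-)$. For $u,u'\in B_i$,
\[
|u+u'|^2=2+2\ip{u}{u'}\ge2+2\min\big\{-\tfrac12+\eta,\,-2\alpha\beta\big\}>1.\qedhere
\]
\end{proof}

\section{Asymptotic estimates}\label{sec:asymptotic}

Let $\sigma_n$ be the supremum of those $a$ for which $S^{n-1}$ can be covered by $n+1$ sets, on each of which $|u+u'|\ge2a$. Since $|u-u'|^2+|u+u'|^2=4$ for unit vectors,
\begin{equation}\label{eq:bsigma}
b_n^2=4-4\sigma_n^2 .
\end{equation}
We compare $\sigma_n$ with the numbers $\gamma_k$ of~\eqref{eq:gamma}. The first lemma is McShane's extension formula~\cite{McS34}, made odd.

\begin{lemma}\label{lem:extension}
Let $0<a\le1$, and let $A\subseteq S^{k-1}$ satisfy $|u+u'|\ge2a$ for all $u,u'\in A$. Then there is an odd $1$-Lipschitz function $f:\R^k\to\R$ with $f(x)\ge a|x|$ on the cone $K$ over $A$.
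\end{lemma}

\begin{proof}
We may assume that $A\neq\emptyset$. For $u,u'\in A$ and $r,s\ge0$,
\[
|ru+su'|^2=(r-s)^2+rs|u+u'|^2\ge a^2(r+s)^2 .
\]
So $|x+y|\ge a(|x|+|y|)$ for $x,y\in K$. The function $g(x)=\sup_{y\in K}(a|y|-|x-y|)$ is finite and $1$-Lipschitz. For $x\in K$ it satisfies $g(x)\ge a|x|$ and $g(-x)\le-a|x|$. Take $f(x)=(g(x)-g(-x))/2$.
\end{proof}

\begin{lemma}[Upper bounds]\label{lem:upper}
We have $\sigma_n\le\gamma_n$ for $n\ge2$, and $k\gamma_k^2\le\pi e/2$ for $k\ge1$.
\end{lemma}

\begin{proof}
Let $0<a<\sigma_n$, and let $A_1,\ldots,A_{n+1}$ be a corresponding cover. Apply Lemma~\ref{lem:extension} to $A_1,\ldots,A_n$ to obtain $f_1,\ldots,f_n$. The set $A_{n+1}$ contains no antipodal pair. So for each $x\ne0$, one of the points $\pm x/|x|$ lies in some $A_i$ with $i\le n$, and then $|f_i(x)|\ge a|x|$. Thus $\gamma_n\ge a$.

Now let $f$ satisfy~\eqref{eq:gamma} with $a>0$. By Borsuk's theorem~\cite{Bor33}, a continuous odd map $B^k\to\R^k$ with no zero on $S^{k-1}$ has odd degree at the origin. The open cube $(-a,a)^k$ is connected and disjoint from $f(S^{k-1})$. So the degree is nonzero at each of its points, and the cube is contained in $f(B^k)$. The rows of $Df$ have norm at most $1$ almost everywhere, so $|\det Df|\le1$ by Hadamard's inequality. The area formula for Lipschitz maps now gives
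\[
(2a)^k\le\vol f(B^k)\le\int_{B^k}|\det Df|\le\vol B^k=\frac{\pi^{k/2}}{\Gamma(1+k/2)}\le\Big(\frac{2\pi e}{k}\Big)^{k/2}.\qedhere
\]
\end{proof}

The converse uses many copies of one low dimensional map. These provide $n$ functions on $\R^n$. The one remaining set of the cover is spent on forcing the range of these functions to be nearly symmetric about zero.

\begin{lemma}[Lower bound]\label{lem:transfer}
For every $k\ge1$ we have $\liminf_{n\to\infty}n\sigma_n^2\ge k\gamma_k^2$.
\end{lemma}

\begin{proof}
Let $f$ satisfy~\eqref{eq:gamma} with $a>0$. Note that $a\le1$. Split the coordinates of $\R^n$ into $\lfloor n/k\rfloor$ blocks of size $k$ and fewer than $k$ blocks of size $1$. Write $x^{(\ell)}$ for the $\ell$th block of $x$. Define $F=(F_1,\ldots,F_n):\R^n\to\R^n$ by applying $f$ on each block of the first kind and the identity on the others. Then $F$ is odd, each $F_j$ is $1$-Lipschitz, and
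\begin{equation}\label{eq:blocks}
|F(x)-F(y)|\le\sqrt k\,|x-y|,\qquad \|F(x)^{(\ell)}\|_\infty\ge a|x^{(\ell)}| .
\end{equation}

Put $m=\lceil\sqrt n\,\rceil$ and $\Lambda=\sqrt{m/k}$, and let $n$ be so large that $\Lambda\ge3$. Let $M_+(x)$ and $M_-(x)$ be the averages of the $m$ largest and of the $m$ smallest coordinates of $F(x)$. By~\eqref{eq:blocks} both are $(1/\Lambda)$-Lipschitz, and $M_+(-x)=-M_-(x)$. Hence
\[
F_{n+1}=\Lambda\,\frac{M_++M_-}{2}
\]
is odd and $1$-Lipschitz. Cover the sphere by the sets
\[
A_i=\Big\{x\in S^{n-1}:\ F_i(x)=\max_{1\le j\le n+1}F_j(x)\Big\},\qquad i=1,\ldots,n+1.
\]

Let $x,x'\in A_i$, and put $y=-x'$ and $\e=|x+x'|=|x-y|$. Then $t=F_i(x)$ is the largest of the numbers $F_j(x)$, while $s=F_i(y)$ is the smallest of the numbers $F_j(y)$. Also $t-s\le\e$. It follows that all of $F_1(x),\ldots,F_{n+1}(x)$ lie in the interval $[s-\e,t]$, whose length is at most $2\e$.

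This interval contains both $\mu=(M_+(x)+M_-(x))/2$ and $F_{n+1}(x)=\Lambda\mu$. Therefore
\begin{equation}\label{eq:center}
|\mu|\le\frac{2\e}{\Lambda-1}\le\frac{3\e}{\Lambda}\le\e,\qquad\text{and so}\qquad \|F(x)\|_\infty\le3\e .
\end{equation}
Moreover $M_+(x)\le t$ and $M_-(x)\ge M_-(y)-\e/\Lambda\ge s-\e/\Lambda$. So $M_+(x)-M_-(x)\le(1+1/\Lambda)\e$. Together with~\eqref{eq:center}, this gives
\[
|M_\pm(x)|\le\Big(\frac12+\frac4\Lambda\Big)\e .
\]
At most $2m$ coordinates of $F(x)$ lie outside $[M_-(x),M_+(x)]$, and they meet at most $2m$ blocks. We use~\eqref{eq:center} on those blocks and the last inequality on the others. By~\eqref{eq:blocks},
\[
a^2=a^2\sum_\ell|x^{(\ell)}|^2\le\e^2\left[\Big(\frac nk+k\Big)\Big(\frac12+\frac4\Lambda\Big)^2+18m\right]=(1+o(1))\,\frac{n\e^2}{4k}.
\]
The error term depends only on $n$ and $k$. Thus $n\sigma_n^2\ge(1-o(1))ka^2$, and it remains to let $a$ increase to $\gamma_k$.
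\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:asymptotic} and~\ref{thm:analytic}]
Let $\kappa^*=\sup_kk\gamma_k^2$. Lemma~\ref{lem:upper} gives $n\sigma_n^2\le\kappa^*\le\pi e/2$ for every $n$. Lemma~\ref{lem:transfer} then shows that $n\sigma_n^2\to\kappa^*$. By~\eqref{eq:bsigma}, $b_n^2\ge4-2\pi e/n$ and $n(2-b_n)\to\kappa^*$.

Finally, apply Lemma~\ref{lem:extension} to the sets $B_1,\ldots,B_4$ of Proposition~\ref{prop:cube}. The four resulting functions are odd and the sets $\pm B_i$ cover $S^3$, so~\eqref{eq:gamma} holds with $k=4$ and some $a>\frac12$. Hence $\gamma_4>\frac12$ and $\kappa^*\ge4\gamma_4^2>1$.
\end{proof}

\section{Circulations and discrete harmonic maps}\label{sec:harmonic}

The remarks in this section are not used in the proofs. In the language of~\cite{HJN13}, equation~\eqref{eq:equilibrium} says that the diameter graph is harmonically embedded in the sphere. One may picture a spring joining each vertex to the antipode of each of its neighbors, with the tangential forces cancelling at every vertex.

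For the simplicial partition, regard $g_J(i)$ as a flow out of $J$ along the edge labelled $i$. Equation~\eqref{eq:antisym} says that the flow is antisymmetric, and the condition $g_J\in H$ says that it is conserved at $J$. So every circulation in the diameter graph yields a flex, and the one that we used runs once around a hexagon. Infinitesimal rotations of the sphere also yield circulations, and they gain nothing. The cycle space has dimension $|E|-|X|+1$, which equals $3$, $6$, $26$ and $36$ for $n=3,4,5,6$. The rotation group has dimension $3$, $6$, $10$ and $15$, respectively. Thus $n=5$ is the first dimension with more circulations than rotations.

For $n=4$ the diameter graph is the Petersen graph. There each two element subset of $\{1,2,3\}$ has two special neighbors, and~\eqref{eq:Qsplit} gives $Q(w)=0$. We do not know whether $b_4=s_4=\sqrt{10/3}$, and we do not know the value of $\kappa$.

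\end{document}
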